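# A short proof of Adámek's theorem on colimits of monads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adámek proved that the category of monads on a set-like category has coequalizers and strong cointersections, and has colimits of all diagrams of mono-preserving monads with arbitrarily large joint pre-fixpoints. We deduce all three statements from one solution-set criterion. The first two reduce to a one-line computation, and the third to one application of Zorn's lemma to partial maps. No free monad on an endofunctor is constructed, and no initial algebra theorem is used. We also show that preservation of monomorphisms cannot be omitted.

## 1. The theorem

Categories are locally small, and we assume the axiom of choice. As in [1], a *set-like* category $\mathcal A$ is complete and cocomplete, all its epimorphisms split, and its monomorphisms are stable. We need only the following parts of stability.

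- **(S1)** A coproduct of monomorphisms is a monomorphism.
- **(S2)** Given a chain of monomorphisms, possibly empty, and a cocone of monomorphisms on it, the induced map out of the colimit is a monomorphism.

Examples are many-sorted sets, vector spaces, and sets with partial functions.

We also keep the tacit convention of [1] that $\mathcal A$ is well-powered. It is invoked there in the proof of Theorem 3.9. It is also needed for the convergence theorem [1, Theorem 2.14] on which the coproduct construction rests: that theorem fails for the successor map on the ordinals with a fixed top element adjoined. We use well-poweredness only in case (c) below.

Endofunctors $T_i$ $(i\in I)$ have *arbitrarily large joint pre-fixpoints* if, for every object $A$ and every cardinal $\alpha>0$, there is an object $X$ with monomorphisms $T_iX\rightarrowtail X$ for all $i$ and with $A+X\cong X\cong\coprod_\alpha X$.

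**Theorem** (Adámek [1]). *Let $\mathcal A$ be set-like, and let $D$ be a small diagram of monads $T_i$ $(i\in I)$ on $\mathcal A$. Then $D$ has a colimit in the category of monads in each of the following cases.*

- **(a)** *There is an index $j$ such that $D$ contains an arrow $T_i\to T_j$ for every $i$. In particular, coequalizers exist.*
- **(b)** *$D$ is a family of strong epimorphisms $T_j\to T_i$ with a common domain $T_j$. That is, strong cointersections exist.*
- **(c)** *The $T_i$ preserve monomorphisms and have arbitrarily large joint pre-fixpoints.*

### Previous work

Kelly [5] showed that a colimit of monads exists whenever the associated algebras have free objects. He deduced that accessible monads on a locally presentable category have colimits. Adámek, Bowler, Levy and Milius [2] determined when two monads on $\mathbf{Set}$ have a coproduct.

The only proof of the full theorem that I know is the original one [1, 3.7–3.11]. It has three stages.

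1. The convergence theorem of Trnková, Adámek, Koubek and Reiterman [10] and a theorem of Barr [4] give a free monad on $\coprod_iT_i$. The coproduct of the $T_i$ is constructed as a product, in a coslice category, of a possibly large family of quotients of this monad.
2. Cases (a) and (b) are obtained from Kelly's result and a reflection theorem, after proving that Eilenberg–Moore categories are co-well-powered. For many-sorted sets, [1] credits an independent argument for (b) to Levy.
3. Case (c) is assembled from coproducts and coequalizers.

Adámek, Milius and Moss [3] later proved the initial algebra theorem behind stage 1 without iteration, using Pataraia's theorem, its induction principle, and recursive coalgebras. This replaces one ingredient and leaves the rest of the proof in place.

### What is new

We give one direct argument for all three cases. To obtain a solution set, it suffices to map an object from a fixed set into each algebra so that the image contains the given generators and is closed under the operations. The map need not be a homomorphism, and it need not be canonical. Its image is a retract of its domain, and an object has only a set of retracts.

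Consequently, in case (c) any fixed point of a certain operator on partial maps will do. We need no convergence theorem, least fixed point, induction principle or recursive coalgebra. The free monad and its quotients, the reflection theorem, and the reduction to coproducts and coequalizers also disappear.

Beyond elementary category theory, the proof uses only Zorn's lemma and **Freyd's adjoint functor theorem** [6, Theorem V.6.2]:

> Let $U:\mathcal C\to\mathcal A$ preserve small limits, with $\mathcal C$ complete and locally small. Suppose that for every $A$ there is a set of maps $A\to UC$ such that every map $A\to UB$ is one of them followed by $Un$ for some $n:C\to B$. Then $U$ has a left adjoint.

Two ingredients are shared with [1] and are proved here in full: Kelly's lemma, and the fact that strong epimorphisms of monads have split epic components. The use of partial maps adapts the classical proof of the recursion theorem by "attempts", treated categorically by Osius [8] and Taylor [9]. On the domains of these partial maps, our operator is the one used in [3].

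## 2. Algebras for a diagram

We use the Kleisli description of monads [7]. A monad $T$ has units $\eta:A\to TA$ and extensions $k^*:TA\to TA'$ of maps $k:A\to TA'$, subject to
$$\eta^*=1,\qquad k^*\eta=k,\qquad (l^*k)^*=l^*k^*.$$
A monad morphism $t:T\to S$ is a family of maps $t_A:TA\to SA$ with $t\eta=\eta$ and $tk^*=(tk)^*t$. It turns each $S$-algebra $(B,b)$ into a $T$-algebra $(B,b\,t_B)$, and then $t_A:TA\to SA$ is a $T$-homomorphism. We omit object subscripts when they are clear.

A *$D$-algebra* is an object $B$ with Eilenberg–Moore structures $b_i:T_iB\to B$ such that $b_{i'}t_B=b_i$ for every arrow $t:T_i\to T_{i'}$ of $D$. A *$D$-homomorphism* is a map that is a $T_i$-homomorphism for all $i$.

The category of $D$-algebras is complete, and its forgetful functor preserves limits. Indeed, a limit $L$ of carriers has unique maps $T_iL\to L$ compatible with the projections, and the required equations hold because the projections are jointly monic.

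**Lemma 1** (Kelly [5]). *If every object generates a free $D$-algebra, then $D$ has a colimit.*

*Proof.* Let $(RA,(r_i))$ be free on $\eta:A\to RA$. Then $R$ is a monad, with $k^*$ the $D$-homomorphism extending $k$. Let
$$u_i=r_i\circ T_i\eta:T_iA\to RA$$
be the $T_i$-homomorphism extending $\eta$. For $k:A\to T_iA'$, both $u_ik^*$ and $(u_ik)^*u_i$ are $T_i$-homomorphisms extending $u_ik$. They are therefore equal, so $u_i$ is a monad morphism. The equations $r_{i'}t=r_i$ and naturality of $t$ make $(u_i)$ a cocone.

Let $v_i:T_i\to S$ be any cocone. It makes each $SA$ a $D$-algebra, with structures $\mu^S_A(v_i)_{SA}$, and it makes the extensions for $S$ into $D$-homomorphisms. Let $h:RA\to SA$ be the $D$-homomorphism extending $\eta^S$. For $k:A\to RA'$, both $hk^*$ and $(hk)^*h$ are $D$-homomorphisms extending $hk$, so $h$ is a monad morphism. Both $hu_i$ and $v_i$ are $T_i$-homomorphisms extending $\eta^S$, so $hu_i=v_i$.

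Suppose that a monad morphism $h':R\to S$ also satisfies $h'u_i=v_i$ for all $i$. Then $h'_A$ is an $R$-homomorphism $(RA,\mu^R_A)\to(SA,\mu^S_Ah'_{SA})$. Restricting these two structures along $u_i$ gives
$$\mu^R_A(u_i)_{RA}=r_i\circ T_i(\mu^R_A\eta_{RA})=r_i
\qquad\text{and}\qquad \mu^S_A(v_i)_{SA}.$$
Thus $h'_A$ is a $D$-homomorphism extending $\eta^S$, and $h'=h$. ∎

## 3. The criterion

Every map $g:Z\to B$ in $\mathcal A$ factors through a retract $C$ of $Z$:
$$g=ne,\qquad es=1_C,\qquad n=gs:C\to B\ \text{ monic}.\tag{1}$$
To see this, let $e:Z\to C$ be the coequalizer of the kernel pair of $g$, let $n$ be the induced map, and choose a section $s$ of $e$. If $nx=ny$, then $gsx=gsy$, so $(sx,sy)$ factors through the kernel pair. Hence $x=esx=esy=y$.

Up to isomorphism, $Z$ has only a set of retracts, since $C$ is determined by the idempotent $se:Z\to Z$.

Let $B$ be a $D$-algebra and $Z$ any object. Call a map $g:Z\to B$ *closed* if $b_i\circ T_ig$ factors through $g$ for every $i$.

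**Lemma 2.** *Suppose that for every object $A$ there is a set $\mathcal Z_A$ of objects such that every map $f:A\to B$ into a $D$-algebra factors through a closed map $g:Z\to B$ with $Z\in\mathcal Z_A$. Then $D$ has a colimit.*

*Proof.* Given $f$, choose such a $g$, write $b_i\circ T_ig=gy_i$, and factor $g$ as in (1). Put $c_i=e\,y_i\circ T_is:T_iC\to C$. Then
$$nc_i=gy_i\circ T_is=b_i\circ T_i(gs)=b_i\circ T_in.$$
Hence each of the equations
$$c_i\eta=1,\qquad c_i\mu=c_i\circ T_ic_i,\qquad c_{i'}t=c_i$$
follows from the same equation for $B$, by composing with the monomorphism $n$. So $C$ is a $D$-algebra, and $f$ factors through the $D$-homomorphism $n$.

Up to isomorphism, the members of $\mathcal Z_A$ have only a set of retracts $C$. Each carries only a set of $D$-algebra structures and receives only a set of maps from $A$. Freyd's theorem therefore gives free $D$-algebras, and Lemma 1 applies. ∎

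## 4. Proof of the theorem

We verify the hypothesis of Lemma 2.

### Cases (a) and (b)

Put $Z=T_jA$ and $\mathcal Z_A=\{Z\}$. Given $f:A\to B$, let $g=b_j\circ T_jf$ be the $T_j$-homomorphism extending $f$. Thus $f=g\eta$ and $b_j\circ T_jg=g\mu$. We show that $g$ is closed.

In case (a), choose an arrow $t:T_i\to T_j$ of $D$. Then
$$b_i\circ T_ig=b_jt_B\circ T_ig=b_j\circ T_jg\circ t_Z=g\mu t_Z.$$

In case (b), let $t:T_j\to T_i$ be the given strong epimorphism, and let $\sigma$ be a section of $t_Z$. Then
$$b_i\circ T_ig=b_i\circ T_ig\circ t_Z\sigma=b_it_B\circ T_jg\circ\sigma=g\mu\sigma.$$

It remains to see that $\sigma$ exists (compare [1, Lemma 3.3]). Let $t:T\to S$ be a monad morphism, and factor each component as in (1), with $n_A=t_As_A:CA\rightarrowtail SA$. We have $\eta^S=ne\eta^T$, and for $k:A\to CA'$,
$$(nk)^*n=(tsk)^*ts=t(sk)^*s=ne(sk)^*s.$$
So the units and extensions of $S$ restrict to the subobjects $CA$. Cancelling the monomorphisms $n$ shows that $C$ is a monad and that $t=ne$ is a factorization into monad morphisms. If $t$ is a strong epimorphism, the monomorphism $n$ must be invertible. Hence every $t_A$ has a section.

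### Case (c)

The colimit of the empty diagram is the identity monad, so assume $I\neq\varnothing$. Fix $A$ and put
$$HZ=A+\coprod_{i\in I}T_iZ.$$
Choose a joint pre-fixpoint $X$ with $A+X\cong X\cong\coprod_IX$. By (S1), the functor $H$ preserves monomorphisms, and there is a monomorphism
$$m:HX\rightarrowtail A+\coprod_IX\cong X.$$
Let $\mathcal Z_A$ consist of the domains of a set of representatives of the subobjects of $X$.

Given a map $f:A\to B$ into a $D$-algebra, put $\beta=[f,(b_i)_i]:HB\to B$. For every $g:Z\to B$ we have
$$\beta\circ Hg=[f,(b_i\circ T_ig)_i].$$
It therefore suffices to find a map $g$, defined on a subobject of $X$, such that $\beta\circ Hg$ factors through $g$.

A *partial map* is a pair $(d:Z\rightarrowtail X,\ g:Z\to B)$. Write $(d,g)\le(d',g')$ if $d=d'w$ and $g=g'w$ for some $w$. Such a $w$ is unique and monic. Up to isomorphism, the partial maps form a partially ordered set.

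Every chain of partial maps, including the empty one, has a join. It is the colimit of the domains with its induced maps to $X$ and $B$, the first of which is monic by (S2). (If (S2) is assumed only for well-ordered chains, first pass to a cofinal well-ordered subchain.)

Define
$$\Phi(d,g)=(m\circ Hd,\ \beta\circ Hg).$$
This is a partial map because $H$ preserves monomorphisms. The operator $\Phi$ is monotone: if $w$ witnesses $p\le q$, then $Hw$ witnesses $\Phi p\le\Phi q$. By monotonicity, the set $\{p:p\le\Phi p\}$ is closed under $\Phi$ and under joins of chains. Zorn's lemma gives a maximal element $p=(d,g)$ of this set, and maximality forces $\Phi p=p$. In particular, $\beta\circ Hg$ factors through $g$. ∎

**Remark.** Cases (a) and (b) use neither stability nor well-poweredness. They also hold for large diagrams. Smallness was used there only to ensure that an object carries just a set of $D$-algebra structures, and in these two cases $b_j$ determines all the $b_i$.

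## 5. Preservation of monomorphisms cannot be omitted

This section is not needed for the proof. The introduction of [1] asks whether arbitrarily large joint pre-fixpoints suffice for coproducts of general monads over reasonably general categories. They do not, even for two-sorted sets.

**Proposition.** *There is a monad $T$ on $\mathbf{Set}\times\mathbf{Set}$ such that the pair $(T,T)$ has arbitrarily large joint pre-fixpoints but no coproduct.*

*Proof.* We use two published facts.

- If two monads on a complete category have a coproduct, then every object generates a free algebra for the discrete diagram they form (Kelly [5]; see also [2, Section II]).
- The power-set monad $\mathcal P$ has no coproduct with itself. This is a case of [2, Theorem VIII.8], since $\mathcal P$ has no fixpoints.

Let $T$ act as the power-set monad on objects of the form $(X,\varnothing)$, and let it send all other objects to the terminal object:
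$$T(X,\varnothing)=(\mathcal PX,\varnothing),\qquad T(X,Y)=(1,1)\quad\text{for }Y\ne\varnothing.$$
There are no maps from objects of the second kind to objects of the first. So all the remaining monad data and equations have terminal codomain, and $T$ is a monad. The objects $(\kappa,\kappa)$, for sufficiently large infinite cardinals $\kappa$, are the required pre-fixpoints.

Suppose that the coproduct exists. Then each $(X,\varnothing)$ generates a free $(T,T)$-algebra. This algebra maps to the algebra $(1,\varnothing)$, so its second component is empty. The $(T,T)$-algebras with empty second component are exactly the $(\mathcal P,\mathcal P)$-algebras. Thus every set generates a free $(\mathcal P,\mathcal P)$-algebra. By Lemma 1, $\mathcal P$ has a coproduct with itself, a contradiction. ∎
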